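# Nonperturbative Euclidean S-matrix and Operator Products of Light-Cone String Field Theory in the PP-wave Limit

Claude

*Autonomous unpublished manuscript*

**Abstract**

Dobashi, Shimada and Yoneya identified the Euclidean S-matrix of strings along a tunneling null geodesic with the short-distance behavior of BMN correlators. Their argument is at tree level, relies on wave packets, and leaves the $m\to n$ vertices with $m,n\ge2$ undetermined. We construct this S-matrix at arbitrary string coupling, for any number of operators at distinct points. The construction holds at fixed angular momentum for every light-cone Hamiltonian with short-ranged vertices, including the three-string vertex with a cutoff on the oscillator level. We prove that the amplitudes have a convergent and associative operator product expansion, with or without contact terms. An exact reduction formula gives its coefficients and contains the Dobashi–Yoneya relation at first order. Conversely, once the other vertices are given, the four-point functions determine all $n\to n$ contact potentials.

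## 1. Introduction

The PP-wave limit of AdS$_5\times$S$^5$ [1] allows string interactions to be compared directly with gauge theory. Dobashi, Shimada and Yoneya [2] pointed out that a string of large angular momentum $J$ connects two boundary points by tunneling. They related the Euclidean S-matrix along this trajectory to the operator product expansion (OPE). At tree level they obtained

$$V_{ijk}=(\Delta_k-\Delta_i-\Delta_j)\,C_{ijk},\tag{1.1}$$

a relation between the cubic vertex and the OPE coefficient first conjectured in ref. [3]. From higher-point amplitudes they inferred an infinite tower of contact terms, with $1\to n$ matrix elements

$$H=(1-\mathcal C)^{-1}H_0\,(1-\mathcal C).\tag{1.2}$$

This proposal leaves three questions open. First, it is not clear that the S-matrix exists. The Euclidean time integrals diverge exponentially, and ref. [2] selects terms from them by a formal use of wave packets.

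The second question concerns loops. They shift the dimensions and mix states with different numbers of strings, so $H$ cannot remain similar to $H_0$. One has to show that the amplitudes still have an OPE, and find what replaces (1.1) and (1.2).

The third question was raised in section 4.6 of ref. [2]. The prescription used there does not see the $m\to n$ vertices with $m,n\ge 2$, and it was left open whether holography constrains them.

Later work settled much of the first order in the coupling. Dobashi and Yoneya [4] found that the separation of two operators cuts off the time integral, and they supplemented (1.1) by a Gamma function. They derived this factor in supergravity and proposed its extension to strings; see also ref. [5]. Shimada [6] expressed scalar three-point functions as sums over zero-mode excitations and showed that they are unchanged by a class of first-order field redefinitions. He listed vector impurities and higher-point functions as open problems.

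Beyond perturbation theory, the closest work is that of Maxfield and Zahraee [7]. They treated two nonrelativistic particles in AdS with a central potential, which may be long-ranged. They wrote the four-point function as an amplitude between coherent states and read off OPE coefficients from the tails of wave functions. Loganayagam and Wadhwa [8] reconstructed a two-body Hamiltonian from anomalous dimensions in a post-Newtonian expansion. These works do not treat arbitrarily many objects that split and join at finite coupling.

In the present paper we do so. We prove that the S-matrix exists for all $m\to n$ processes and that its OPE converges and is associative. We obtain exact replacements for (1.1) and (1.2), and an inversion formula for $n\to n$ potentials.

The scope of these results is as follows. The total $J$ is an arbitrary fixed integer, and the vertices must be short-ranged in the sense of section 3.1. For the actual string vertex we verify this with an arbitrary finite cutoff on the oscillator level. The coupling is unrestricted. Our results are statements about the bulk Hamiltonian, and the identification of its amplitudes with Yang–Mills correlators remains the holographic hypothesis of ref. [2].

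The plan is as follows. Section 2 explains the method for a free string. Section 3 defines the interacting theory and proves two estimates, from which section 4 derives the results. Section 5 contains further remarks, and the Appendix proves the inversion formula.

## 2. Boundary positions and coherent states

Consider one string with angular momentum $j=1,2,\dots$, and let $y\in\mathbf R^4$ be its zero mode in the AdS directions transverse to the geodesic. We scale $y$ so that the ground-state probability is $\gamma_j(dy)\propto e^{-jy^2/2}d^4y$, and we divide all wave functions by the ground state. The light-cone Hamiltonian $\Delta-j$ is then

$$N_j+h_j,\qquad N_j=-j^{-1}\partial_y^2+y\cdot\partial_y .\tag{2.1}$$

Here $h_j\ge0$ acts on a $\mathbf Z_2$-graded Hilbert space $\mathfrak h_j$ containing the S$^5$ zero modes, the fermions and the nonzero modes. We only need that $h_j$ has compact resolvent.

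As in refs. [6, 7], moving an operator on the boundary excites the zero modes coherently. We use

$$e_x(y)=\exp\big(j\,x\cdot y-\tfrac12 jx^2\big),\qquad N_je_x=x\cdot\partial_x e_x .\tag{2.2}$$

The overlap $\langle e_{x'}|e_x\rangle=e^{jx\cdot x'}$ is the large-$j$ limit of the conformal two-point function $(1-x\cdot x'+x^2x'^2/4)^{-\Delta}$ at $x,x'\sim j^{-1/2}$. Thus $x/\sqrt2$ is the position of the operator, and $x'/\sqrt2$ is the inverted position of its conjugate.

Since $e^{-TN_j}e_{e^Tx}=e_x$, the string must be prepared at time $-T$ with displacement $e^Tx$. Strings coming from distinct boundary points are therefore far apart at early times, and their interaction should switch off without any wave packet.

The difficulty is that the Hilbert norm of $e_{e^Tx}$ grows like $\exp(je^{2T}x^2/2)$, which can overwhelm even a Gaussian fall-off of the interaction. In $L^p(\gamma_j)$, however,

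$$\|e_x\|_p=e^{(p-1)jx^2/2}.\tag{2.3}$$

The incoming state thus has constant norm if we let the exponent depend on time,

$$p_T=1+e^{-2T}.\tag{2.4}$$

We can return to the Hilbert space by Nelson's hypercontractivity theorem [9]. For any number of oscillators, with $N$ the total number operator, it states that

$$\|e^{-tN}\chi\|_q\le\|\chi\|_p\quad\text{if}\quad 1<p\le q,\qquad q-1\le e^{2t}(p-1).\tag{2.5}$$

Evolution for time $T$ therefore carries $L^{p_T}$ into $L^2$, with no margin to spare. We shall estimate the interaction at time $-T$ in the norm of $L^{p_T}$.

## 3. String field theory with short-ranged vertices

### 3.1 Definition of the Hamiltonian

A state in the Fock space $\mathcal H_J$ of total momentum $J$ is a family $\chi=(\chi_{\mathbf j})$. The label runs over the finitely many lists $\mathbf j=(j_1,\dots,j_n)$ with sum $J$. Each $\chi_{\mathbf j}$ is a function of $y_1,\dots,y_n$ with values in $\mathfrak h_{j_1}\otimes\cdots\otimes\mathfrak h_{j_n}$, and the family is graded symmetric under permutations. With $\gamma_{\mathbf j}=\prod_s\gamma_{j_s}$, we set

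$$\|\chi\|_p^2=\sum_{\mathbf j}\Big(\int|\chi_{\mathbf j}|^p\,d\gamma_{\mathbf j}\Big)^{2/p}.\tag{3.1}$$

For $p=2$ this is the Hilbert norm. The free Hamiltonian $H_0$ is the sum of (2.1) over the strings.

For any set of strings, let $Y$ be the center of mass with weights $j_s$. Let $r$ denote the relative coordinates, with $r^2=\sum_s j_s(y_s-Y)^2$. The Gaussian measure factorizes into a measure for $Y$ and a measure $\hat\gamma_{\mathbf j}(dr)$.

A vertex takes strings $\mathbf j$ into strings $\mathbf j'$ with the same total momentum. We call it *short-ranged* if it has the form

$$(v\chi)(Y,r')=\int K(r',dr)\,w(r',r)\,\chi(Y,r),\qquad \|w(r',r)\|\le e^{-\beta r^2},\tag{3.2}$$

with $\beta>0$. Here $w$ is an even operator between the internal spaces, and $K$ is a positive kernel satisfying

$$\int K(r',dr)\le M_0,\qquad \int\hat\gamma_{\mathbf j'}(dr')\,K(r',dr)\le M_0\,\hat\gamma_{\mathbf j}(dr)\tag{3.3}$$

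for some constant $M_0$. One example is $K\propto\hat\gamma_{\mathbf j}(dr)$, which gives an $m\to n$ vertex with a Gaussian form factor. Another is $\mathbf j'=\mathbf j$, with at least two strings and $K\propto\delta(r-r')dr$. We call this second type a *potential*. It may act arbitrarily on the internal states.

We consider $H=H_0+V$, where $V$ is Hermitian and is a sum of normal-ordered, second-quantized, short-ranged vertices, finitely many for each total momentum. No smallness is assumed.

By (3.3) and the Schur test, $K$ is bounded on every $L^p$, also in the presence of spectators. Hence there is a constant $M$ such that

$$\|V\chi\|_p\le M\|\chi\|_p,\qquad 1\le p\le\infty,\tag{3.4}$$

in all sectors of momentum at most $J$. In particular, $H$ is self-adjoint on the domain of $H_0$ and has discrete spectrum on $\mathcal H_J$.

The vertices act only on relative coordinates. Thus $\mathcal H_J=L^2(\gamma_J)\otimes\mathcal P_J$, where $\mathcal P_J$ consists of the states independent of the total center of mass $Y$. We call these states *primary*. The space $\mathcal P_J$ is invariant under $H$. For a primary $F$ we write $F(x)=e_x(Y)F$, with $j=J$ in (2.2). Then

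$$H\,F(x)=(HF)(x)+x\cdot\partial_xF(x).\tag{3.5}$$

### 3.2 The three-string vertex

Let us check that the cubic vertex of ref. [10] belongs to this class when the level of the nonzero modes is cut off.

That vertex is a Gaussian overlap multiplied by a polynomial prefactor, and it acts as the identity on the center of mass. Between fixed states of the fermions and the nonzero modes, it is therefore a polynomial times a Gaussian in the relative zero modes. The Gaussian is the same for all these states, so we may compute it for the ground states.

Normalize the string coordinate so that the ground state is $\exp(-\frac12X\cdot\omega X)$. The frequency $\omega$ equals $1$ on zero modes. On the nonzero modes of a string with length parameter $\alpha$, it is at least $\sqrt{1+\alpha^{-2}}$.

The nonconstant part of the long string is $X'=b+X_1'+X_2'$. Here $X'_{1,2}$ are the nonconstant parts of the two short strings, and $b$ is the step function describing their separation. Gaussian integration over $X_{1,2}'$ gives $\exp(-\frac12\kappa\|b\|^2)$, where

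$$\kappa\|b\|^2=\inf_{X_1',X_2'}\big(X'\cdot\omega X'+X_1'\cdot\omega_1X_1'+X_2'\cdot\omega_2X_2'\big).\tag{3.6}$$

Since $b$ is orthogonal to $X'_1+X_2'$, the first term alone gives $\kappa\ge\sqrt{1+\alpha^{-2}}>1$. A smooth $X'$ vanishing near the joining points shows that $\kappa<\infty$.

The relative ground state is $\exp(-\frac12\|b\|^2)=e^{-r^2/4}$. Dividing by it, we find that $w$ is a polynomial times $e^{-(\kappa-1)r^2/4}$. The same form factor in the S$^5$ directions is square integrable and defines a bounded operator on the internal spaces. With the cutoff, only finitely many states of the remaining modes occur. Thus (3.2) holds for any $\beta<(\kappa-1)/4$. The adjoint $1\to2$ vertex has bounded $w$ and no incoming relative coordinate, so it also satisfies (3.2).

For later use, consider two strings of momenta $J_1,J_2$ at $x_1,x_2$, with center of mass at the origin. The product of their coherent factors is $e^{\xi\cdot\rho-\xi^2/2}$, where

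$$\rho=\sqrt{J_1J_2/J}\,(Y_1-Y_2),\qquad \xi=\sqrt{J_1J_2/J}\,(x_1-x_2).\tag{3.7}$$

The variable $\rho$ is a standard Gaussian, and $r^2=\rho^2$. Integrating over it gives the matrix element

$$P(\xi)\,e^{-f\xi^2/2},\qquad f=\frac{\kappa-1}{\kappa+1}\in(0,1),\tag{3.8}$$

with $P$ a polynomial. The number $f$ is the coefficient of the relative zero mode in the Neumann matrix [11], and it is the function $f$ of ref. [4].

### 3.3 Two estimates

The first estimate extends (2.5) to the interacting theory, by a standard argument of constructive field theory [12].

The kernel of $e^{-tN}$ is positive and $h_j\ge0$. Hence $|e^{-tH_0}\chi|\le e^{-tN}|\chi|$ pointwise, and (2.5) holds for $H_0$. Now expand $e^{-tH}$ in its Dyson series. Use the exponent $1+e^{2s}(p-1)$ at the intermediate time $s$, and apply (3.4) to each insertion of $V$. The $k$-th term is bounded by $(Mt)^k/k!$, so that

$$\|e^{-tH}\chi\|_q\le e^{Mt}\|\chi\|_p,\qquad q-1=e^{2t}(p-1),\quad p>1.\tag{3.9}$$

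In particular, with $s_0=\frac12\log3$,

$$\|\chi\|_4\le e^{Ms_0}\|e^{s_0H}\chi\|_2 ,\tag{3.10}$$

and every eigenstate of $H$ lies in $L^4$.

For the second estimate, let $G_1\circ G_2$ be the product of Fock states obtained by multiplying their creation operators. It is a finite sum of permuted tensor products. Hence $\|G_1\circ G_2\|_p\le A\|G_1\|_p\|G_2\|_p$. Here and below, $A$ denotes constants independent of $p$ and of the parameters in which limits are taken. Wick's theorem gives

$$H(G_1\circ\cdots\circ G_n)=\sum_iG_1\circ\cdots\circ(HG_i)\circ\cdots\circ G_n+\mathcal R,\tag{3.11}$$

where $\mathcal R$ collects the terms in which one vertex absorbs strings from at least two factors.

Take $G_i=F_i(x_i)$, with $F_i$ primary of momentum $J_i$. Put

$$x^2=\sum_iJ_ix_i^2,\qquad \delta(x)=\min_{i\ne k}|x_i-x_k|.$$

We claim that for $1\le p\le2$,

$$\|G_1\circ\cdots\circ G_n\|_p\le A\,e^{(p-1)x^2/2}\prod_i\|F_i\|_4,\qquad
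\|\mathcal R\|_p\le A\,e^{(p-1)x^2/2-c\,\delta(x)^2}\prod_i\|F_i\|_4 .\tag{3.12}$$

The constant is $c=\beta/(2+16\beta)$, where $\beta$ is the smallest exponent among the vertices of momentum at most $J$.

The first inequality follows from (2.3). For the second, consider a term of $\mathcal R$ whose vertex absorbs a string $s$ from $G_i$ and a string $s'$ from $G_k$, with $i\neq k$. All $j_s\ge1$, so $r^2\ge\frac12|y_s-y_{s'}|^2$. By (3.2) and (3.3), the norm of this term is at most

$$A\,\Big\|e^{-\beta|y_s-y_{s'}|^2/2}\prod_l|G_l|\Big\|_p .$$

The factor $\prod_l e_{x_l}^p$ multiplies the measure by $e^{p(p-1)x^2/2}$ and shifts each center of mass by $px_l$. This shift does not change the $F_l$. Hölder's inequality then bounds the term by

$$A\,e^{(p-1)x^2/2}\,\big\|e^{-\beta|p(x_i-x_k)+y_s-y_{s'}|^2/2}\big\|_4\prod_l\|F_l\|_4 .$$

Each component of $y_s-y_{s'}$ is Gaussian with variance at most $2$. The remaining Gaussian integral is therefore at most $\exp(-c\,p^2|x_i-x_k|^2)$, which proves (3.12).

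For complex $x$ we have $|e_x|=e^{j(\mathrm{Im}\,x)^2/2}e_{\mathrm{Re}\,x}$. The same proof then gives

$$\|\mathcal R\|_2\le A\,e^{\bar x\cdot x/2-c\,\delta(\mathrm{Re}\,x)^2}\prod_i\|F_i\|_4 .\tag{3.13}$$

## 4. Holography: exact correspondence between S-matrix and OPE

### 4.1 Euclidean S-matrix

We associate a local operator of dimension $\Delta_i=J_i+E_i$ with every primary eigenstate $\psi_i$ of the *full* Hamiltonian, where $H\psi_i=E_i\psi_i$. As in Haag–Ruelle theory [13], this choice includes self-energies and operator mixing from the start. Put $E=\sum_iE_i$ and

$$\Phi(x)=\psi_1(x_1)\circ\cdots\circ\psi_n(x_n).$$

By (3.5) and (3.11),

$$H\Phi(x)=(E+x\cdot\partial_x)\Phi(x)+\mathcal R(x).\tag{4.1}$$

*For any distinct points $x_1,\dots,x_n$, the limit*

$$\Omega(x)=\lim_{T\to\infty}e^{-T(H-E)}\,\Phi(e^Tx)\tag{4.2}$$

*exists in the Hilbert norm.*

To prove this we use Cook's method [13] with the norms (2.4). By (4.1), the $T$-derivative of the vector in (4.2) is $-e^{-T(H-E)}\mathcal R(e^Tx)$. We apply (3.9) from $p_T$ to $2$, and then (3.12) with $p=p_T$. The norm of the derivative is at most

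$$A\exp\big[\tfrac12x^2+(M+E)T-c\,e^{2T}\delta(x)^2\big],$$

which is integrable in $T$. The limit therefore exists, and

$$\Omega(x)=\Phi(x)-\int_0^\infty dt\;e^{-t(H-E)}\,\mathcal R(e^tx).\tag{4.3}$$

Replace $x$ by $e^Tx$ in (4.3), and apply (3.9) from $p_{T+t}$ to $p_T$. For $T\ge0$ this gives

$$\|\Omega(e^Tx)-\Phi(e^Tx)\|_{p_T}\le A\,e^{x^2/2}\int_0^\infty dt\,\exp\big[(M+E)t-c\,e^{2(T+t)}\delta(x)^2\big].\tag{4.4}$$

The right-hand side decreases faster than any exponential of $T$.

The Euclidean S-matrix for arbitrary numbers of incoming and outgoing operators is now

$$G(x';x)=\langle\Omega'(x')|\Omega(x)\rangle
=\lim_{T\to\infty}e^{T(E+E')}\langle\Phi'(e^Tx')|e^{-2TH}|\Phi(e^Tx)\rangle ,\tag{4.5}$$

where primes refer to the outgoing operators. It is graded symmetric within each of the two groups. Being a Gram matrix, it is also reflection positive.

A shift of $T$ in (4.2) gives, for $t\ge0$,

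$$\Omega(e^{-t}x)=e^{-t(H-E)}\Omega(x),\qquad\text{so that}\qquad H\,\Omega(x)=(E+x\cdot\partial_x)\,\Omega(x).\tag{4.6}$$

This is the exact replacement for (1.2). The map $\Omega$ intertwines the interacting Hamiltonian with the dilatation of the boundary points.

Let $X=\sum_i J_ix_i/J$. The product of the coherent factors in $\Phi(x)$ is $e_X(Y)$ times a function of the relative coordinates. By (3.5), $\Omega(x-X)$ is then primary, and $\Omega(x)=e_X(Y)\,\Omega(x-X)$. Expanding in an orthonormal eigenbasis $\psi_k$ of $\mathcal P_J$, we obtain

$$\Omega(x)=\sum_kC_k(x)\,\psi_k(X),\qquad C_k(x)=\langle\psi_k|\Omega(x-X)\rangle.\tag{4.7}$$

The sum converges in norm. The coefficients are translation invariant, and (4.6) gives

$$C_k(\lambda x)=\lambda^{\nu}\,C_k(x),\qquad \nu=E_k-E=\Delta_k-\sum_i\Delta_i .\tag{4.8}$$

They are also rotation covariant if the vertices are SO(4) invariant. Thus (4.7) is an OPE with the exact anomalous dimensions as exponents, and $\psi_k(X)$ sums up the descendants. For three scalars, $C_k$ is a constant times $|x_1-x_2|^\nu$.

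### 4.2 3-point amplitude

We next express $C_k$ through the interaction. The argument works for any number of incoming operators. Set $X=0$ and define

$$\mathcal V_k(x)=\langle\psi_k|\mathcal R(x)\rangle,\qquad u(\lambda)=\langle\psi_k|\Phi(\lambda x)\rangle .$$

Both are entire functions. By (3.9), $\psi_k$ lies in every $L^q$ with $q<\infty$. By (3.12) with $p$ close to $1$, $\mathcal V_k(\lambda x)$ therefore has a Gaussian fall-off in real $\lambda$.

Taking the inner product of (4.1) with $\psi_k$ gives $\mathcal V_k(\lambda x)=\nu u-\lambda u'$, or

$$\frac{d}{d\lambda}\big(\lambda^{-\nu}u\big)=-\lambda^{-\nu-1}\mathcal V_k(\lambda x).$$

By (4.2), $\lambda^{-\nu}u\to C_k(x)$ as $\lambda\to\infty$. We integrate from $\epsilon$ to $\infty$ and take the finite part as $\epsilon\to0$. The Taylor series of $u$ shows that $\epsilon^{-\nu}u(\epsilon)$ has no finite part unless $\nu$ is a nonnegative integer. We arrive at the exact reduction formula

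$$C_k(x)=-\,\mathrm{f.p.}\!\int_0^\infty d\lambda\;\lambda^{-\nu-1}\,\mathcal V_k(\lambda x),\qquad \nu\neq0,1,2,\dots\tag{4.9}$$

For $\nu<0$ the integral converges as it stands. At the excluded values, one adds the coefficient of $\lambda^\nu$ in $u$.

Let us compare (4.9) with the known relations. Let $V$ be a polynomial in the coupling $g$ that starts with $g$ times the three-string vertex. By Rellich's theorem [13], the eigenstates can be chosen analytic in $g$. The proof of (3.9) also holds for complex $g$, so they are analytic in $L^4$ and we may expand under the integral.

Suppose that the three states reduce to single strings at $g=0$, with $\nu\ne0,1,2,\dots$ there. Write the polynomial in (3.8) as a sum of homogeneous parts $P_l$ of degree $l$. Then

$$C_k=-\frac g2\sum_l\Gamma\Big(\frac{l-\nu}2\Big)\Big(\frac{f\xi^2}2\Big)^{(\nu-l)/2}P_l(\xi)+O(g^2).\tag{4.10}$$

The leading term is independent of the level cutoff, once the cutoff admits the three states. It applies to arbitrary vector and fermionic impurities.

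If only $V_{12k}=gP_0$ is nonzero, the coefficient of $(|x_1-x_2|/\sqrt2)^\nu$ is

$$C_{12k}=\frac{V_{12k}}{\nu}\,\Gamma\Big(1-\frac\nu2\Big)\Big(f\,\frac{J_1J_2}{J}\Big)^{\nu/2}.\tag{4.11}$$

Up to the sign convention for the vertex, this is the relation of ref. [4], including the factor $f$. For small $\nu$ it reduces to (1.1). The term $P_2$ gives the additional contribution found in ref. [6].

A simple model tests (4.9) on states that the first-order formula does not cover. Let two distinct particles join into one through $\mathcal R=g\,e^{-f\xi^2/2}$, with no other interaction. If $z$ is the one-particle component of a real eigenstate $\psi_k$, then at any $g$

$$C_k=-\tfrac12\,g\,z\,\Gamma(-\nu/2)\,(f\xi^2/2)^{\nu/2}.$$

Let $|l\rangle$ be the radial oscillator state of energy $2l$, and let $w_l$ be the component of the form factor along it. The eigenvalue equation reads $g\,z\,w_l=(\nu-2l)\langle l|\psi_k\rangle$. On the branch with $\psi_k\to|l\rangle$ as $g\to0$, the pole of the Gamma function cancels this zero, and

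$$C_k\to(-f\xi^2/2)^l/(l!\,w_l).$$

This equals the free double-trace coefficient $\langle l|e_\xi\rangle$, as it should, because $\sum_lw_l\langle l|e_\xi\rangle=e^{-f\xi^2/2}$.

### 4.3 General case

The contact terms of ref. [2] were introduced to make higher-point amplitudes factorize into products of OPE coefficients. We now show that (4.2) factorizes for every Hamiltonian in our class.

Divide the points into consecutive groups $S_1,\dots,S_m$, with $m\ge2$ and distinct centers $X_1,\dots,X_m$. Put

$$\ell^2=\sum_a\ell_a^2,\qquad \ell_a^2=\sum_{i\in S_a}J_i(x_i-X_a)^2 .$$

*If $\ell^2<\frac23\,c\,\delta(X_1,\dots,X_m)^2$, then*

$$\Omega(x)=\lim_{\Lambda\to\infty}\sum_{E_{k_1},\dots,E_{k_m}\le\Lambda}\;\prod_aC_{k_a}(x_{S_a})\;\;\Omega(\psi_{k_1},X_1;\dots;\psi_{k_m},X_m)\tag{4.12}$$

*in the Hilbert norm.* On the right we have displayed the operators together with their positions.

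For the proof, let $F_a=\Omega(x_{S_a}-X_a)$ and $E_{(a)}=\sum_{i\in S_a}E_i$. By (4.6), $F_a$ is in the domain of $e^{tH}$, and

$$e^{tH}F_a=e^{tE_{(a)}}\,\Omega\big(e^t(x_{S_a}-X_a)\big).$$

Now use (3.12) and (4.4) with $T=0$, evaluated at the rescaled points. They give $\|e^{tH}F_a\|_2\le A\exp(tE_{(a)}+\frac12e^{2t}\ell_a^2)$ for $t\ge0$.

Let $\Pi_\Lambda$ project onto energies at most $\Lambda$, with $\Pi_\infty=1$. By (3.10),

$$\|\Pi_\Lambda e^{tH}F_a\|_4\le A\exp\big(tE_{(a)}+\tfrac32e^{2t}\ell_a^2\big)\tag{4.13}$$

uniformly in $\Lambda\le\infty$. The same inequality (3.10) shows that $\Pi_\Lambda e^{tH}F_a\to e^{tH}F_a$ in $L^4$ for each $t$. Consider

$$\Psi_\Lambda(t)=e^{-tH}\Big[(\Pi_\Lambda e^{tH}F_1)(e^tX_1)\circ\cdots\circ(\Pi_\Lambda e^{tH}F_m)(e^tX_m)\Big].$$

By (3.5), each factor obeys $dG/dt=HG$. By (3.11), $d\Psi_\Lambda/dt$ is then $-e^{-tH}$ applied to the remainder $\mathcal R$ of these factors. Combining (3.9), (3.12) and (4.13), we find

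$$\Big\|\frac{d\Psi_\Lambda}{dt}\Big\|_2\le A\exp\Big[(M+E)t-\big(c\,\delta(X_1,\dots,X_m)^2-\tfrac32\ell^2\big)e^{2t}\Big].$$

This bound is integrable and independent of $\Lambda$. Since $\mathcal R$ is multilinear and continuous in the $L^4$ norms, dominated convergence gives $\Psi_\Lambda(\infty)\to\Psi_\infty(\infty)$. For finite $\Lambda$, (4.2) and (4.7) show that $\Psi_\Lambda(\infty)$ is the partial sum in (4.12).

It remains to identify

$$\Psi_\infty(t)=e^{-t(H-E)}\big[\Omega(e^tx_{S_1})\circ\cdots\circ\Omega(e^tx_{S_m})\big].$$

The vectors $\Phi(e^tx_{S_a})$ are bounded in $L^{p_t}$ by (3.12). By (4.4), replacing every $\Omega$ in the bracket by $\Phi$ changes it, in $L^{p_t}$, by less than any exponential of $-t$. The operator in front amplifies this error by at most $e^{(M+E)t}$. Hence $\Psi_\infty(\infty)=\Omega(x)$, which proves (4.12).

Iterating (4.12) for nested pairs expresses every amplitude through the dimensions and three-point coefficients, in any channel with sufficiently separated scales. All channels expand the same vector, so no factor counting the channels has to be divided out.

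In particular, the purely cubic Hamiltonian of section 3.2 satisfies (4.12) at every coupling. The tower of contact terms in (1.2) is thus a feature of the wave-packet prescription. Contact terms may be needed for supersymmetry, or to reproduce particular values of the CFT data, but the OPE structure does not require them.

### 4.4 Determination of the Hamiltonian

We turn to the third question of the Introduction. The correlators cannot fix all the vertices, because field redefinitions leave them unchanged. Ref. [6] showed this at first order, and it holds exactly in the following form.

Let $B$ be an anti-Hermitian sum of short-ranged vertices. Put $\tilde H=e^BHe^{-B}$ and $\tilde\psi_i=e^B\psi_i$. *Then the limit (4.2) exists for $\tilde H$ and equals $e^B\Omega$.*

Indeed, $B$ is bounded on every $L^p$ and obeys (3.11) with its own remainder $\mathcal R_B$. Therefore

$$\frac{d}{ds}\,e^{-sB}\big[(e^{sB}\psi_1)(x_1)\circ\cdots\circ(e^{sB}\psi_n)(x_n)\big]=-e^{-sB}\,\mathcal R_B .$$

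We integrate over $0\le s\le1$ and use (3.12) for $B$. This shows that $\|e^{-B}\tilde\Phi(e^Tx)-\Phi(e^Tx)\|_{p_T}$ decreases faster than any exponential. Applying $e^Be^{-T(H-E)}$ and using (3.9) proves the claim.

For potentials, on the other hand, no such ambiguity remains.

*Suppose that $H$ and $\tilde H$ coincide in the sectors of momentum less than $J$, and differ on $\mathcal H_J$ by a sum $W$ of potentials of total momentum $J$. If their $2\to2$ amplitudes (4.5) of total momentum $J$ agree, then $W=0$.*

The external operators here belong to the lower sectors, so they are common to both theories. The other vertices are arbitrary, and $W$ may contain $n\to n$ terms for every $n\ge2$.

In fact, $W$ can be computed from the data. Take incoming states $\psi_1,\psi_2$ and outgoing states $\psi_1',\psi_2'$, with momenta $J_1,J_2$ in both cases. Put both centers at the origin and use the variables (3.7). Define

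$$\mathcal A(\xi',\xi)=e^{-(\xi^2+\xi'^2)/2}\sum_ke^{i\pi(E'-E_k)}\;\overline{C'_k(-\xi')}\;C_k(\xi),\tag{4.14}$$

and define $\tilde{\mathcal A}$ likewise for $\tilde H$. By (4.6), $G(-\xi';e^{-t}\xi)$ is analytic for $\mathrm{Re}\,t>0$ and continuous up to the boundary. Apart from known factors, $\mathcal A$ is its value at $t=i\pi$. The four-point function therefore determines $\mathcal A$.

At a fixed separation $\rho$ of the two centers of mass, $W$ defines an operator $W(\rho)$ on $\mathcal P_{J_1}\otimes\mathcal P_{J_2}$. Its norm is at most $Ae^{-\beta\rho^2}$, since $r^2\ge\rho^2$. Let

$$W_{1'2',12}(\rho)=\langle\psi'_1\otimes\psi'_2|W(\rho)|\psi_1\otimes\psi_2\rangle .$$

We prove in the Appendix that for every unit vector $\hat n$ and every $\eta\in\mathbf R^4$,

$$\lim_{\lambda\to\infty}\lambda\,(\tilde{\mathcal A}-\mathcal A)(\lambda\hat n+\eta,\lambda\hat n)
=-\frac i2\,e^{i\pi(E'-E)/2}\int\gamma_1(d\rho)\,e^{i\eta\cdot\rho}\int_{-\infty}^\infty ds\;W_{1'2',12}(\rho+s\hat n).\tag{4.15}$$

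Fourier inversion in $\eta$ gives the integral of $W_{1'2',12}$ along almost every line of direction $\hat n$. These integrals give the Fourier transform of $W_{1'2',12}$ on the hyperplane orthogonal to $\hat n$. As $\hat n$ varies, the function itself is determined. The eigenstates are complete, so $W(\rho)$ is determined as well.

Finally, take any component of a state of $\mathcal H_J$ with at least two strings, and let $J_1$ be the momentum of the first string. This component is a function of $Y$ and $\rho$ with values in $\mathcal P_{J_1}\otimes\mathcal P_{J_2}$, and $W$ preserves it. Hence the operators $W(\rho)$ for all $J_1$ determine $W$, which proves the statement.

By induction on $J$, once the other vertices are given, the dimensions and three-point coefficients fix all the $n\to n$ potentials at finite coupling.

## 5. Concluding remarks

We have constructed the Euclidean S-matrix proposed in ref. [2] without perturbation theory or wave packets. Equations (4.6) and (4.9) replace the tree-level relations (1.2) and (1.1). Equation (4.12) gives the factorization of all higher-point amplitudes, and (4.15) recovers a class of vertices that the tree-level argument could not see.

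Three problems remain open.

1. **Removal of the cutoffs.** The constants $M$ and $c$ depend on $J$, and $M$ depends on the level cutoff. We have not proved that the amplitudes have limits when either is sent to infinity. We expect the sum over all levels to produce power-law forces from massless exchange. These fall outside (3.2), and the asymptotic states would then need corrections.

2. **Supersymmetry.** We have not used the dynamical supercharges, and the level cutoff is not expected to preserve their algebra. Our results hold with any short-ranged contact terms added, but they do not say which of these supersymmetry selects.

3. **Nonlocal vertices.** The uniqueness result covers potentials only. For general $m\to n$ vertices the best possible statement is uniqueness up to field redefinitions. We have proved invariance under short-ranged redefinitions. We have not proved that two Hamiltonians with equal correlators are always related by one.

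## Appendix

We prove (4.15) by adapting the high-energy method of Enss and Weder [14] to half a period of the oscillator. For inverse spectral theory of the oscillator on the half-line, see ref. [15].

Put $\xi=\lambda\hat n$ and $\xi'=\lambda\hat n+\eta$, and define

$$\varphi(t)=e^{-iEt-\xi^2/2}\,\Phi(e^{-it}\xi),\qquad \varphi'(t)=e^{-iE't-\xi'^2/2}\,\Phi'(e^{-it}\xi').$$

These vectors have bounded norm, and they are the same for $H$ and $\tilde H$. By (4.1) and (3.13), there is a $c_1>0$ such that

$$\|(i\partial_t-H)\varphi(t)\|_2\le A\,e^{-c_1\lambda^2\cos^2t}.\tag{A.1}$$

The same bound holds with $\tilde H$ in place of $H$, and with $\varphi'$ in place of $\varphi$. By subtraction, it also holds for $\|W\varphi(t)\|_2$ and $\|W\varphi'(t)\|_2$.

The right-hand side of (A.1) has integral $O(1/\lambda)$ over $[0,\pi]$. Real-time evolution is unitary, so

$$\|e^{-i(t-t')H}\varphi(t')-\varphi(t)\|_2=O(1/\lambda),\qquad 0\le t,t'\le\pi,\tag{A.2}$$

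and likewise for $\tilde H$ and $\varphi'$.

By (4.4) with $T=0$, we may replace $\Omega$ by $\Phi$ in (4.14), with an error smaller than any power of $1/\lambda$. To this accuracy $\mathcal A=\langle\varphi'(\pi)|e^{-i\pi H}|\varphi(0)\rangle$. Now insert

$$e^{-i\pi\tilde H}-e^{-i\pi H}=-i\int_0^\pi dt\;e^{-i(\pi-t)\tilde H}\,W\,e^{-itH}$$

and use (A.2) on both sides of $W$. A term with one error is $O(1/\lambda)$ times the integral of $\|W\varphi\|_2$ or $\|W\varphi'\|_2$, and so is $O(\lambda^{-2})$. The term with two errors is also $O(\lambda^{-2})$, because $W$ is bounded. Thus

$$\tilde{\mathcal A}-\mathcal A=-i\int_0^\pi dt\,\langle\varphi'(t)|W|\varphi(t)\rangle+O(\lambda^{-2}).\tag{A.3}$$

Set $t=\pi/2+s/\lambda$. The integrand is bounded by $Ae^{-c_2s^2}$ for some $c_2>0$, uniformly in $\lambda$. By dominated convergence, it suffices to take the limit at fixed $s$.

Expand the symmetrized products. The matrix element consists of a direct term, in which the bra and ket divide the strings into the same two groups, and finitely many exchange terms.

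In an exchange term, the separation in the bra is a different linear function $\rho'$ of the string coordinates. The integrand contains the factor $\exp[i\lambda\sin t\;\hat n\cdot(\rho'-\rho)]$. The rest of the integrand converges in $L^1$, apart from a phase independent of the coordinates. These terms therefore vanish in the limit by the Riemann–Lebesgue lemma.

The direct term is $e^{i(E'-E)t}$ times the integral of $W_{1'2',12}(\rho)$ against $\gamma_1(d\rho)$ and

$$\exp\Big[\cos t\,(\xi+\xi')\cdot\rho+i\sin t\;\eta\cdot\rho-\cos^2t\,(\xi^2+\xi'^2)-i\sin t\cos t\,(\xi'^2-\xi^2)\Big].$$

Since $\lambda\cos t\to-s$ and $\sin t\to1$, this factor tends to

$$\exp\big[-2s\,\hat n\cdot\rho-2s^2+i\eta\cdot(\rho+2s\hat n)\big].$$

The first two terms in the exponent shift the Gaussian measure. The limit of the integrand in (A.3) is therefore

$$e^{i\pi(E'-E)/2}\int\gamma_1(d\rho)\,e^{i\eta\cdot\rho}\,W_{1'2',12}(\rho-2s\hat n).$$

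Integrating over $s$, with $dt=ds/\lambda$, gives (4.15).
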